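# Formality of compact Kähler orbifolds without elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that compact Kähler orbifolds are formal. It does not quote the Hodge theorem, and it uses no Laplacian, Green operator, elliptic estimate or compact embedding. The only analytic step is that every smooth form is exact plus coclosed. We prove this from the fact that the orthogonal projection onto a fixed subspace of a Hilbert space depends smoothly on the inner product. Formality then follows from one integration by parts.

## 1. Introduction

Let $A$ be the algebra of smooth real differential forms on a complex orbifold $X$, and put $d^c=i(\bar\partial-\partial)$.

**Theorem.** *If $X$ is a compact Kähler orbifold, then the inclusion and the projection*
$$
(A,d)\longleftarrow(\ker d^c,d)\longrightarrow(\ker d^c/\operatorname{im}d^c,\,0)
$$
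*are quasi-isomorphisms of real commutative differential graded algebras. In particular, $X$ is formal.*

There is no hypothesis on the fundamental group or the isotropy groups, and $X$ need not be projective.

### Previous proofs

For manifolds the theorem is due to Deligne, Griffiths, Morgan and Sullivan [DGMS]. Formality for orbifolds is the main result of Bazzoni, Biswas, Fernández, Muñoz and Tralle [BBFMT, Theorem 5.5].

The simplest earlier proof I know is the short one in [DGMS], which [BBFMT] adapts. It has three stages.

1. Prove the Hodge theorem and construct the Green operator. For orbifolds this goes back to Baily [Ba]. In [BBFMT, §4] it is done by carrying Sobolev spaces, Rellich's lemma and pseudodifferential parametrices over to orbifolds.
2. Use the Kähler identities to compare Laplacians and to commute the Green operator with the differentials. This gives the $dd^c$-lemma.
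3. Deduce formality by a diagram chase.

Two other routes are available. One presents $X$ as the leaf space of a transversely Kähler foliation and uses transverse elliptic theory [EK, CW]. The other takes a Kähler resolution of singularities, applies [DGMS] to it, and uses the theorem that formality descends along maps of nonzero degree [MSZ]. Both rest on the elliptic theory of manifolds and add further machinery to it.

### What is new

The contribution is the proof, which removes the machinery of stages 1 and 2, even when $X$ is a manifold.

* Stage 1 is replaced by Proposition 2. Its statement is a known part of Hodge theory, but I have not found this proof of it in the literature. Regularity to all orders is read off from one explicit formula, (1), in which the only operator inverted is a small perturbation of the identity.
* Stage 2 is replaced by the identity $\|d^cu\|^2=-(\omega\wedge u,dd^cu)$ for coclosed $u$.

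Besides calculus and elementary Hilbert space theory, we quote three textbook facts. We need them only on open subsets of $\mathbb R^m$, and none of their proofs involves elliptic equations.

**(S) Sobolev's lemma.** A function whose weak derivatives of all orders are locally square-integrable agrees almost everywhere with a smooth function [Ru, Theorem 7.25].

**(P) Poincaré duality.** For open $V\subset\mathbb R^m$, integration gives an isomorphism $H^k(V)\to H_c^{m-k}(V)^*$ in de Rham cohomology [GHV, §5.12].

**(L) Levi-Civita formulas.** Let $e_j$ be a local orthonormal frame with dual coframe $e^j$. Let $\iota_j$ and $\nabla_j$ denote contraction with $e_j$ and covariant differentiation along $e_j$. Then $d=\sum e^j\wedge\nabla_j$ and $d^*=-\sum\iota_j\nabla_j$ [LM, II.5]. For a Kähler metric, the complex structure and the Kähler form are parallel [KN, IX.4].

### Sources of the ideas

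The method of orthogonal projection is due to Weyl [We] and Kodaira [Ko], who obtain smoothness from regularity for the Laplace equation. Proving regularity by treating a translation as a parameter is Angenent's "parameter trick" [An]. The cut-off translations we use come from Escher, Prüss and Simonett [EPS]; see also [Sh]. That trick usually takes a linear elliptic or parabolic solvability theorem as input. The point here is that none is needed, because $d$ commutes with pullback.

The derivation of the Kähler identity (3) follows Verbitsky [Ve]. The diagram in the Theorem is that of [DGMS], and we organize the final algebra as in Stelzig and Wilson [SW, §2.1].

## 2. Conventions and duality

In this section and the next, $(X,g)$ is any compact oriented Riemannian orbifold of dimension $m$, without boundary, and $A$ is its algebra of smooth real forms.

Charts are written $U=\widetilde U/\Gamma$, with $\widetilde U\subset\mathbb R^m$ open and $\Gamma$ finite. A form on $U$ is a $\Gamma$-invariant form on $\widetilde U$. For a top-degree form with compact support in $U$, put $\int_X\alpha=|\Gamma|^{-1}\int_{\widetilde U}\alpha$. Partitions of unity extend the integral, and Stokes' theorem, to $X$. We write $(\alpha,\beta)=\int_X\alpha\wedge *\beta$, so that $(d\alpha,\beta)=(\alpha,d^*\beta)$.

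We first recall Satake's duality theorem [Sa]. We include the proof to show that it is independent of Hodge theory.

**Lemma 1.** *Integration gives an isomorphism $H^k(X)\to H^{m-k}(X)^*$.*

*Proof.* Call an open set $W\subset X$ *good* if $H^k(W)\to H_c^{m-k}(W)^*$ is an isomorphism for all $k$.

If $W$ lies in a chart, apply (P) to its preimage in $\widetilde U$ and take $\Gamma$-invariants. Since $\Gamma$ is finite, taking invariants commutes with cohomology and with duals. So $W$ is good.

By the Mayer–Vietoris sequences and the five lemma, $W\cup U$ is good whenever $W$, $U$ and $W\cap U$ are. If $U$ is a chart, the last two are good by the previous paragraph. By induction, every finite union of charts is good, and so $X$ is good. ∎

## 3. Every form is exact plus coclosed

**Proposition 2.** *Every $a\in A^k$ can be written as $a=db+u$, with $b$ and $u$ smooth and $d^*u=0$.*

*Proof.* In the Hilbert space of square-integrable $k$-forms on $X$, let $v$ be the orthogonal projection of $a$ onto the closure of $dA^{k-1}$. Put $u=a-v$. Thus
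$$
v=\lim_j db_j\ \text{ in }L^2\quad(b_j\in A^{k-1}),\qquad u\perp dA^{k-1}.
$$
It suffices to show that $v$ is smooth and exact. Then $u$ is smooth, and its orthogonality to $dA^{k-1}$ says that $d^*u=0$.

**Step 1: pass to a ball.** Fix any point in a chart $\widetilde U$, and an open ball $B$ around it with $\overline B\subset\widetilde U$. Let $E$ be the Hilbert space of all square-integrable $k$-forms on $B$, with the inner product $(\cdot,\cdot)_0$ defined by $g$. No invariance under $\Gamma$ is imposed. We regard $a$, $u$ and $v$ as elements of $E$. Let
$$
F=\overline{\{d\psi:\ \psi\text{ a smooth }(k-1)\text{-form with compact support in }B\}}\subset E,
$$
and let $Q:E\to F$ be the orthogonal projection.

For such a form $\psi$, the sum $\Psi=\sum_{\gamma\in\Gamma}\gamma^*\psi$ extends by zero to a form on $X$. Since $u$ and $g$ are $\Gamma$-invariant, $(u,d\psi)_0=(u,d\Psi)=0$. Hence $u\perp F$.

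**Step 2: translate.** Choose $\chi\in C_c^\infty(B)$ equal to $1$ on a smaller concentric ball $B'$. For small $t\in\mathbb R^m$, the map
$$
\phi_t(x)=x+\chi(x)\,t
$$
is a diffeomorphism of $B$, equal to the identity outside $\operatorname{supp}\chi$. Pullback by $\phi_t$ is a bounded invertible operator on $E$, and $\phi_t^*F=F$.

Let $(\cdot,\cdot)_t$ be the inner product on $E$ defined by the metric $\phi_t^*g$. Then $(\alpha,\beta)_t=(M_t\alpha,\beta)_0$, where $M_t$ is multiplication by a matrix depending smoothly on $t$ and on $x\in\overline B$. In particular, $t\mapsto M_t$ is smooth in operator norm, and $M_0=1$.

We make two observations.

* The difference $w_t=\phi_t^*v-v$ lies in $F$. Indeed, it is the limit of $d(\phi_t^*b_j-b_j)$, and $\phi_t^*b_j-b_j$ vanishes outside $\operatorname{supp}\chi$.
* We have $QM_t\phi_t^*u=0$. Indeed, a change of variables gives $(\phi_t^*u,\phi_t^*\beta)_t=(u,\beta)_0=0$ for all $\beta\in F$, and $\phi_t^*F=F$.

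Since $\phi_t^*u=\phi_t^*a-v-w_t$, the second observation reads
$$
QM_tw_t=QM_t(\phi_t^*a-v).
$$
The operator $QM_t|_F:F\to F$ is the identity at $t=0$. So for small $t$ it is invertible, and its inverse is smooth in $t$. As $w_t\in F$, we obtain
$$
\boxed{\ \phi_t^*v=v+(QM_t|_F)^{-1}\,QM_t\,(\phi_t^*a-v).\ }\tag{1}
$$

**Step 3: $v$ is smooth.** On the right of (1), $v$ is a fixed vector of $E$, and $t\mapsto\phi_t^*a\in E$ is smooth because $a$ is a smooth form. Therefore $t\mapsto\phi_t^*v\in E$ is smooth near $t=0$.

On $B'$ the map $\phi_t$ is translation by $t$. So for each coefficient $f$ of $v$, the map $t\mapsto f(\cdot+t)\in L^2(B')$ is smooth. Its partial derivatives at $t=0$ are the weak derivatives of $f$, as one sees by differentiating
$$
\int f(x+t)\rho(x)\,dx=\int f(x)\rho(x-t)\,dx,\qquad\rho\in C_c^\infty(B').
$$
Thus all weak derivatives of $f$ lie in $L^2(B')$, and $f$ is smooth on $B'$ by (S). The centre of $B$ was arbitrary, so $v\in A^k$.

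**Step 4: $v$ is exact.** It is closed, because
$$
\|dv\|^2=(v,d^*dv)=\lim_j\,(db_j,d^*dv)=0.
$$
For every closed $z\in A^{m-k}$, Stokes' theorem gives $\int_Xv\wedge z=\lim_j\int_Xdb_j\wedge z=0$. By Lemma 1, $v$ is exact. ∎

## 4. Proof of the Theorem

Now let $X$ be a compact Kähler orbifold with Kähler form $\omega$. The sign is chosen so that $\omega=\sum dx_j\wedge dy_j$ on flat $\mathbb C^n$.

The operator $d^c$ is a real derivation of degree one, with $(d^c)^2=0$ and $dd^c=-d^cd$. Let $J$ be the real derivation of degree zero that multiplies forms of type $(p,q)$ by $i(q-p)$. Comparing types gives
$$
d^c=Jd-dJ,\qquad d=d^cJ-Jd^c.\tag{2}
$$

**One integration by parts.** In linear unitary coordinates on a tangent space, $J\,dx_j=dy_j$ and $J\,dy_j=-dx_j$. Hence $Je^j=\iota_j\omega$. Since $J$ and $\omega$ are parallel, (2) and (L) give
$$
d^c\alpha=\sum_j Je^j\wedge\nabla_j\alpha=\sum_j\iota_j\omega\wedge\nabla_j\alpha=\omega\wedge d^*\alpha-d^*(\omega\wedge\alpha).\tag{3}
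$$
Take $\alpha=u$ coclosed and pair with $d^cu$. This gives
$$
\|d^cu\|^2=-(\omega\wedge u,\ dd^cu)\qquad\text{whenever }d^*u=0.\tag{4}
$$

**The complex $I=(\operatorname{im}d^c,d)$ is acyclic.** Suppose $d^ca$ is closed. Write $a=db+u$ as in Proposition 2. Then $dd^cu=dd^ca=0$, so $d^cu=0$ by (4). Hence
$$
d^ca=d^cdb=-d(d^cb)\in dI.
$$

**Conclusion.** The kernel $K=\ker d^c$ is a differential graded subalgebra of $A$, and $I$ is a differential ideal of $K$.

The map $d^c$ identifies the complex $A/K$ with $I$, up to a shift of degree and the sign of the differential. So $A/K$ is acyclic, and $K\to A$ is a quasi-isomorphism. The projection $K\to K/I$ has acyclic kernel, so it is also a quasi-isomorphism. Finally, for $\alpha\in K$, (2) gives $d\alpha=d^cJ\alpha\in I$, so the differential of $K/I$ is zero. Thus $K/I\cong(H^*(X),0)$, and $X$ is formal. ∎

In [BBFMT], formality of a connected $X$ is defined through its minimal model, and that form of the statement follows at once. A minimal model $\mathcal M\to K$ is also a minimal model of $A$. The composite $\mathcal M\to K/I$ is a quasi-isomorphism to an algebra with zero differential. Using it to identify $K/I$ with $H^*(\mathcal M)$, we get a morphism $\mathcal M\to(H^*(\mathcal M),0)$ that induces the identity in cohomology.

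## 5. Betti numbers and hard Lefschetz

The two other topological restrictions proved in [BBFMT, §5] need no further analysis. For hard Lefschetz on orbifolds, see also [WZ].

**Corollary.** *Let $X$ be a compact Kähler orbifold of complex dimension $n$. Its odd-degree Betti numbers are even, and multiplication by $[\omega]^{n-k}$ is an isomorphism $H^k(X)\to H^{2n-k}(X)$ for $0\le k\le n$.*

*Proof.* By Lemma 1, each $H^k(X)$ is isomorphic to its algebraic double dual, so it is finite-dimensional. Put $\mathcal H=\ker d\cap\ker d^*\subset A$. The map $\mathcal H\to H^*(X)$ is onto by Proposition 2, and it is injective because $\mathcal H\perp dA$. By (4), $d^c$ vanishes on $\mathcal H$.

For $h\in\mathcal H$, (2) now gives $dJh=0$. The Hodge star preserves $\mathcal H$ and commutes with $J$, so $d^*Jh=0$ as well. Thus $J$ acts on $\mathcal H^k$. For odd $k$ it has no real eigenvalue, so $\dim\mathcal H^k$ is even.

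By (3) and $d\omega=0$, multiplication by $\omega$ preserves $\mathcal H$. By linear algebra, multiplication by $\omega^{n-k}$ is pointwise injective on $k$-forms. It therefore embeds $\mathcal H^k$ in $\mathcal H^{2n-k}$, and these spaces have the same dimension by Lemma 1. ∎
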